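\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\edim}{\operatorname{e-dim}}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\id}{{\rm id}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\black}{{\blacksquare}}

\begin{document}

\title{On the dimension types of absolute retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cohomological dimensions of a compact ANR $Y$ are determined by the numbers
$d_0=\dim_\q Y$ and $d_p=\dim_{\z_p}Y$, and these satisfy $d_0\leq d_p$.
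We prove that for $d_0\geq 3$ there are no other restrictions: every such
collection of numbers, finite or infinite, is realized by a compact absolute
retract. The retract can be chosen to contain any given finite dimensional
compactum whose cohomological dimensions are smaller by at least one.
It follows that for every $n\geq3$ there are two $n$-dimensional absolute retracts
with an $(n+3)$-dimensional product, and that there is an infinite dimensional
absolute retract of rational dimension $3$. The case $d_0=2$ is left open.
\bigskip
\\
{\bf Math. Subj. Class.:} 55M10 (54C55 54F45 55M15)
\end{abstract}

\section{Introduction}
Spaces other than CW-complexes are separable and metrizable, maps are continuous,
and compact metric spaces are called compacta. All AR's and ANR's are compact.
The letter $p$ denotes a prime, and $\z_p=\z/p\z$.

Two compacta $X$ and $Y$ can be mapped to $\re^n$ so that no small perturbation
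separates their images exactly when $\dim X\times Y\geq n$. This was proved in
codimension three by Dranishnikov \cite{dr-intersection}, following the work of
many authors, and completed by Levin \cite{levin-2013,levin-2018}. The dimension
of a product is computed from the cohomological dimensions of the factors.
By Dranishnikov's Realization Theorem these dimensions are subject only to the
Bockstein inequalities, so $\dim X\times Y$ can be far smaller than
$\dim X+\dim Y$.

It is an old question how much of this behavior survives for locally contractible
spaces. Borsuk asked whether $\dim X\times Y=\dim X+\dim Y$ for all ANR's, and
Kodama showed that this is so when one of the factors is a $2$-dimensional ANR
(see \cite[Section 12]{dr-survey} and \cite{valov} for the history). The two
basic results are the following.

\begin{theorem}
\label{example}
{\rm ({\bf Dranishnikov} \cite{dr-anr})}
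For every $p$ there is a $4$-dimensional AR $M_p$ such that
$\dim M_p\times M_q=7$ for distinct primes $p$ and $q$.
\end{theorem}

\begin{theorem}
\label{restrictions}
{\rm ({\bf Dranishnikov} \cite[Section 12]{dr-survey}, see also
\cite{dydak-koyama})}
If $Y$ is an ANR then $\dim_{\z_{(p)}}Y=\dim_{\z_p}Y$ for every $p$, and
$\dim_\q Y\leq\dim_G Y$ for every abelian group $G\neq0$.
\end{theorem}

By Theorem \ref{restrictions}, all the cohomological dimensions of an ANR are
determined by the numbers $\dim_\q Y\leq\dim_{\z_p}Y$. The realization problem for
ANR's asks which numbers occur. The spaces $M_p$ have rational dimension $3$, and
the ANR's obtained from them and from polyhedra by products and wedges satisfy
$\dim Y\leq\frac43\dim_\q Y$. We know of no earlier examples outside this range.
We solve the realization problem for all rational dimensions $\geq3$.

\begin{theorem}
\label{main}
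Let $d_0$ and $d_p$, one for each prime $p$, be integers or $\infty$, with
$3\leq d_0\leq d_p$. Then there is an AR $Y$ such that $\dim_\q Y=d_0$,
$\dim_{\z_p}Y=d_p$ for every $p$, and $\dim Y=\sup_p d_p$.
\end{theorem}

Bothe \cite{bothe} proved that an $n$-dimensional compactum embeds in an
$(n+1)$-dimensional AR. We obtain Theorem \ref{main} together with a version of
Bothe's theorem which controls all the cohomological dimensions at once.

\begin{theorem}
\label{embedding}
Let $d_0$ and $d_p$ be as in Theorem \ref{main}. Let $X$ be a compactum which is
finite dimensional, or is a countable union of finite dimensional compacta, and
suppose that for every $p$
$$\dim_\q X\leq d_0-1,\qquad \dim_{\z_{(p)}}X\leq d_p-1,\qquad
\dim_{\z_{p^\infty}}X\leq\max\{d_0-1,d_p-2\}.$$
Then the AR $Y$ in Theorem \ref{main} can be chosen to contain $X$.
\end{theorem}

The three inequalities say that $\dim_G X+1\leq\dim_G Y$ for all $G\neq 0$. None of
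them can be relaxed, see Theorem \ref{sieklucki}.

\begin{corollary}
\label{products}
Let $3\leq m\leq n$ and $n+3\leq k\leq n+m$. Then there are AR's $X$ and $Y$ with
$\dim X=n$, $\dim Y=m$ and $\dim X\times Y=k$. In particular, there are two
$n$-dimensional AR's which do not admit a stable intersection in $\re^{n+4}$.
\end{corollary}

\begin{corollary}
\label{infinite}
There is an infinite dimensional AR $Y$ with $\dim_\q Y=3$. It can be chosen so
that $\dim_F Y<\infty$ for every field $F$.
\end{corollary}

ANR's of rational dimension $\leq1$ have dimension $\leq1$. So the only part of
the realization problem that we do not settle is $d_0=2$; it includes Borsuk's
question for $3$-dimensional ANR's. Correspondingly, values $k<n+2$ are impossible
in Corollary \ref{products}, and only $k=n+2$ is undecided.

The proof works with complexes built from cells of dimension $\leq d_0$ and cones
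over Moore spaces. Such cones are rationally invisible, but triangulating them
produces cells of high dimension. The main step is to subdivide them, up to
homotopy, into small pieces of the same kind. It rests on the observation that a
simply connected Moore space of a finite $p$-group is a homotopy retract of its own
Edwards--Walsh resolution.

Section \ref{cohomological-dimension} collects the facts on cohomological
dimension that we use. The subdivision theorem is proved in Section \ref{cones},
and the results stated above in Section \ref{main-results}. Section \ref{remarks}
discusses low rational dimensions and ANR's of a given homotopy type.

\section{Cohomological Dimension}
\label{cohomological-dimension}
A general reference for this section is \cite{dr-survey}. For a compactum $X$ and
a CW-complex $T$ we write $\edim X\leq T$ if every map from a closed subset of $X$
to $T$ extends over $X$. This property passes to closed subsets. It also satisfies
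the {\em countable sum theorem}: it holds for $X$ if it holds for countably many
closed sets covering $X$. For an abelian group $G$ the inequality $\dim_G X\leq n$
is equivalent to $\edim X\leq K(G,n)$.

Let $\sigma$ be the Bockstein basis. It consists of $\q$ and, for every $p$, of
$\z_p$, the localization $\z_{(p)}$ and the group $\z_{p^\infty}=\z[1/p]/\z$. The
{\em dimension type} of $X$ is the function $d_X(G)=\dim_G X$ on $\sigma$.

\begin{theorem}
\label{bockstein}
{\rm ({\bf Alexandroff, Bockstein}, see \cite{dr-survey})}
Let $X$ and $Y$ be nonempty compacta.

(i) For every abelian group $H\neq0$ we have
$\dim_H X=\sup\{d_X(G):G\in\sigma(H)\}$, where $\sigma(H)\subset\sigma$ is the
Bockstein basis of $H$. It contains $\q$ only if $H\otimes\q\neq0$, it contains
$\z_p$ or $\z_{(p)}$ only if $H\neq pH$, and it contains $\z_{p^\infty}$ only if
$H$ has an element of order $p$.

(ii) For every $p$ we have $d_X(\z_p)\leq d_X(\z_{(p)})$. Either $d_X$ takes the
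same value on $\q,\z_p,\z_{(p)},\z_{p^\infty}$, or
$d_X(\z_{(p)})=\max\{d_X(\q),d_X(\z_{p^\infty})+1\}$.

(iii) $d_{X\times Y}\leq d_X+\dim Y$, and $\dim_F X\times Y=\dim_F X+\dim_F Y$ for
every field $F$.

(iv) $d_X\leq\dim X$, and $\dim X=\max_p d_X(\z_{(p)})$ if $X$ is finite
dimensional.
\end{theorem}

For a function $D$ on $\sigma$ with values in $\{1,2,\dots,\infty\}$ we write
$D(0)=D(\q)$, $D(p)=D(\z_p)$ and $\dim D=\sup D$. Inequalities between such
functions, and the expressions $D\pm1$, are understood pointwise.

\begin{definition}
The function $D$ is an ANR-type if for every $p$
$$D(0)\leq D(p),\qquad D(\z_{(p)})=D(p),\qquad
D(\z_{p^\infty})=\max\{D(0),D(p)-1\}.$$
\end{definition}

Thus an ANR-type is the same as a collection of numbers $1\leq D(0)\leq D(p)$. By
Theorems \ref{restrictions} and \ref{bockstein}(ii), the dimension type of an ANR
of positive dimension is an ANR-type. If $D$ is an ANR-type with $D(0)\geq2$ then
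$D-1$ is an ANR-type. ANR-types satisfy the Bockstein inequalities, so the next
statement is a special case of the Realization Theorem.

\begin{theorem}
\label{realization}
{\rm ({\bf Dranishnikov} \cite{dr-homological})}
For every ANR-type $D$ with $\dim D<\infty$ there is a finite dimensional
compactum $Z$ with $d_Z=D$.
\end{theorem}

\begin{theorem}
\label{extension}
{\rm ({\bf Dranishnikov} \cite{dr-extension})}
Let $X$ be a finite dimensional compactum and $T$ a simply connected CW-complex.
If $\dim_{H_n(T)}X\leq n$ for all $n>0$ then $\edim X\leq T$.
\end{theorem}

\begin{theorem}
\label{sieklucki}
{\rm ({\bf Boege--Dydak--Jim\'enez--Koyama--Shchepin} \cite{bdjks})}
An ANR $Y$ with $1\leq\dim_G Y=n<\infty$ does not contain uncountably many
disjoint closed subsets with $\dim_G=n$.
\end{theorem}

In particular, let $\mathfrak C$ be the Cantor set and $Z$ a compactum with
$0<\dim Z<\infty$. Then $Z\times\mathfrak C$ has the same dimension type as $Z$,
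and every ANR $Y$ containing $Z\times\mathfrak C$ satisfies $d_Y\geq d_Z+1$.

\section{Complexes built from cones}
\label{cones}
We denote by $CP$ the cone over $P$, with base $P=P\times\{0\}$ and vertex at
level $1$. The cone over the empty set is a point.

\begin{definition}
Let $D$ be an ANR-type. A $D$-base is a space $P$ of one of the following two
kinds:

(a) a sphere $S^{i-1}$ with $0\leq i\leq D(0)$, where $S^{-1}=\emptyset$;

(b) an $(l+1)$-dimensional finite CW-complex which is homotopy equivalent to the
Moore space $S^l\cup_{p^k}e^{l+1}$, where $k,l\geq1$ and $l+2\leq D(p)$.

A pair $(K,A)$ is a relative $D$-complex if $A$ is an ANR or is empty, and there is
a filtration $A=A_0\subset\dots\subset A_r=K$ with
$A_j=A_{j-1}\cup_{\phi_j}CP_j$, where $P_j$ is a $D$-base and
$\phi_j:P_j\lo A_{j-1}$ is an arbitrary map. If $A=\emptyset$ we call $K$ a
$D$-complex.
\end{definition}

The sets $e_j=A_j\setminus A_{j-1}$ are the {\em cells} of $(K,A)$. The
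{\em carrier} of $e_j$ is defined recursively as the union of $e_j$, of
$\phi_j(P_j)$, and of the carriers of all the cells which meet $\phi_j(P_j)$.
A {\em subcomplex} of a $D$-complex is a union of carriers. A subcomplex contains
the carrier of every cell that it meets. A $D$-complex $K$ is an ANR by the
Borsuk--Whitehead adjunction theorem, and $\dim K\leq\dim D$.

If $f$ maps $K$ to a metric space then $\mesh(f,A)$ denotes the largest diameter
of the image of a carrier of $(K,A)$. For $A=\emptyset$ we write $\mesh f$, and we
put $\mesh K=\mesh\id_K$ when a metric on $K$ is given. Suppose that $A$ is itself
a $D$-complex. Then so is $K$, and the carrier in $K$ of a cell of $(K,A)$ is its
carrier in $(K,A)$ together with some carriers of $A$ which meet it. Hence
\begin{equation}
\label{mesh}
\mesh f\leq\mesh(f,A)+2\mesh(f|_A).
\end{equation}

This section is devoted to the following subdivision theorem.

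\begin{theorem}
\label{subdivision}
Let $D$ be an ANR-type with $D(0)\geq3$, let $K$ be a $D$-complex with a metric,
and let $\epsilon>0$. Then there are a $D$-complex $K'$, maps $\pi:K'\lo K$ and
$s:K\lo K'$, a homotopy $H$ from $\id_{K'}$ to $s\pi$, and an inclusion preserving
assignment $B\mapsto B'$ of subcomplexes of $K'$ to subcomplexes of $K$, such that:

(i) $\mesh\pi<\epsilon$;

(ii) for every subcomplex $B$, the map $\pi$ restricts to a homotopy equivalence
$B'\lo B$, and we have $s(B)\subset B'$ and $H(B'\times[0,1])\subset B'$;

(iii) the sets $B'$, where $B$ runs over the carriers of $K$, cover $K'$.
\end{theorem}

We begin with two elementary properties of $D$-complexes.

\begin{proposition}
\label{extend}
Let $K$ be a $D$-complex, $G\in\sigma$ and $D(G)<\infty$. Then every map from a
subcomplex of $K$ to $K(G,D(G))$ extends over $K$.
\end{proposition}
{\bf Proof.} We extend over the remaining cells in their order, so it is enough to
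check that $H^{D(G)}(P;G)=0$ for every $D$-base $P$. For a sphere this follows
from $\dim P<D(0)\leq D(G)$. Let $P$ be of kind (b). If $G$ is $\z_p$ or
$\z_{(p)}$ then $\dim P<D(p)=D(G)$. If $G=\z_{p^\infty}$ then the reduced
cohomology of $P$ is concentrated in degree $l$, and $l<D(p)-1\leq D(G)$. All the
other groups in $\sigma$ are uniquely $p$-divisible, and $P$ is acyclic with these
coefficients. $\black$
\\

For a map $g:N\lo A$ let $\Cyl(g)$ be the mapping cylinder, obtained from $A$ and
$N\times[0,1]$ by identifying $(x,0)$ with $g(x)$.

\begin{proposition}
\label{cylinder}
Let $D(0)\geq2$, let $g:N\lo A$ be a map from a $(D-1)$-complex to an ANR, and let
$0=t_0<\dots<t_n=1$. Then $(\Cyl(g),A)$ is a relative $D$-complex with the cells
$e\times\{t_i\}$ and $e\times(t_{i-1},t_i)$, where $e$ is a cell of $N$ and
$1\leq i\leq n$. If $B$ is the carrier of $e$ then the carriers of these cells lie
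in $B\times\{t_i\}$ and in the image of $B\times[t_{i-1},t_i]$ respectively.
\end{proposition}
{\bf Proof.} The pair $(CP\times[0,1],\,P\times[0,1]\cup CP\times\{0,1\})$ is
homeomorphic to $(C\Sigma P,\Sigma P)$. If $P$ is a $(D-1)$-base then both $P$ and
$\Sigma P$ are $D$-bases. Attach first all the cells $e\times\{t_i\}$ and then all
the cells $e\times(t_{i-1},t_i)$, following the order of the cells of $N$.
$\black$
\\

The next proposition describes a version of the Edwards--Walsh resolution, compare
\cite[Section 3]{levin-2013}. The idea of localizing the preimages of simplexes
away from $p$ is taken from Dranishnikov \cite[Section 3]{dr-markov}. We need to
know in addition that each localization can be done with a single cone. We write
$L^{[m]}$ for the $m$-skeleton of $L$, and $L^{[\infty]}=L$.

\begin{proposition}
\label{resolution}
Let $E$ be an ANR-type with $E(0)\geq2$ and let $L$ be a finite simplicial complex.
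Then there are a CW-complex $\wt L$, a map $\omega:\wt L\lo L$, and a cover of
$\wt L$ by CW-subcomplexes $\wt\Delta$, indexed by the simplexes $\Delta$ of $L$,
such that $\omega(\wt\Delta)\subset\Delta$ and the following hold.

(i) Every compact subset of $\wt L$ lies in an $E$-complex $N\subset\wt L$ in which
all the sets $N\cap\wt\Delta$ are subcomplexes. In particular, $\omega$ sends each
carrier of $N$ into a simplex.

(ii) If $L$ is simply connected then so is $\wt L$. If $\dim L\leq E(p)$ then
$\omega$ induces an isomorphism of homology with coefficients in $\z_p$.

(iii) Let a compactum $X$ be a countable union of finite dimensional compacta, and
let $d_X\leq E$. Then for every map $\phi:X\lo L$ there is a map $\psi:X\lo\wt L$
with $\psi(\phi^{-1}(\Delta))\subset\wt\Delta$ for all $\Delta$.
\end{proposition}
{\bf Proof.} For $l\geq1$ take the infinite telescope of degree $p$ maps
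$S^l\lo S^l\lo\cdots$ and fill its initial sphere with a disk. Call the result
$M(p,l)$. It is a Moore space with $\pi_l=H_l=\z_{p^\infty}$. It is the union of
its $(l+1)$-dimensional finite subcomplexes
$M_k(p,l)\simeq S^l\cup_{p^k}e^{l+1}$, $k\geq1$, given by the finite telescopes.

Put $m=E(0)$. We build $\wt\Delta$ by induction on $\dim\Delta$. For a subcomplex
$\Lambda$ of $L$ we denote by $\wt\Lambda$ the union of the $\wt\Delta$ with
$\Delta\subset\Lambda$. The complex $\wt\Lambda$ will be obtained from
$\Lambda^{[m]}$ by attaching cones over the spaces $M(p,l)$. Since $m\geq2$ and
these spaces are connected, $\wt\Lambda$ will be simply connected whenever
$\Lambda$ is. We also maintain the following property.

\medskip
$(*)$ If $\dim\Lambda\leq E(p)$ then $\omega:\wt\Lambda\lo\Lambda$ is a
$\z_p$-homology isomorphism.
\medskip

If $\dim\Delta\leq m$ put $\wt\Delta=\Delta$ and let $\omega$ be the identity on
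it. Let $\dim\Delta=i>m$. Then $i\geq3$, so $A=\wt{\partial\Delta}$ is simply
connected. Take a prime $p$ with $E(p)\geq i$, and let $A\subset A[1/p]$ be the
localization of $A$ away from $p$. The groups $H_n=H_n(A[1/p],A)$ are $p$-torsion.
The space $A[1/p]$ is $\z_p$-acyclic, and by $(*)$ the space $A$ has the
$\z_p$-homology of $S^{i-1}$. Therefore
$$H_n(A[1/p],A;\z_p)\cong H_n/pH_n\oplus\{x\in H_{n-1}:px=0\}$$
is $\z_p$ for $n=i$ and is zero otherwise. It follows that $H_n=0$ for
$n\neq i-1$, and that $H_{i-1}$ is a divisible $p$-group with exactly one subgroup
of order $p$. Thus $H_{i-1}=\z_{p^\infty}$.

By the relative Hurewicz theorem $\pi_{i-1}(A[1/p],A)=\z_{p^\infty}$. This is the
group $\pi_{i-2}$ of the homotopy fiber of $A\lo A[1/p]$. Map $M=M(p,i-2)$ to the
homotopy fiber so as to induce an isomorphism on $\pi_{i-2}$. This is possible
because, up to homotopy, $M$ is a wedge of $(i-2)$-spheres with $(i-1)$-cells
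attached. The adjoint map $(CM,M)\lo(A[1/p],A)$ is a homology isomorphism. Let
$\phi_p:M\lo A$ be a cellular approximation of its restriction to $M$. Then
$A\cup_{\phi_p}CM$ has the homology of $A[1/p]$, and so it is $\z_p$-acyclic.

Define $\wt\Delta$ by attaching to $A$ the cones $CM(p,i-2)$ along the maps
$\phi_p$, for all $p$ with $E(p)\geq i$. Extend $\omega$ over these cones as a map
to $\Delta$. Cones belonging to primes other than $p$ do not change
$\z_p$-homology. So if $E(p)\geq i$ then $\wt\Delta$ is $\z_p$-acyclic, and
$\omega:(\wt\Delta,A)\lo(\Delta,\partial\Delta)$ is a $\z_p$-homology isomorphism.
Now $(*)$ follows for $i$-dimensional subcomplexes by the five lemma. This
completes the construction and proves (ii).

To prove (i), proceed by downward induction on $i>m$. From finitely many of the
cones $CM(p,i-2)$ choose subcones $CM_k(p,i-2)$ which contain all the points of the
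open cones $CM(p,i-2)\setminus M(p,i-2)$ that belong to the given compact set or to
the images of the subcones chosen earlier. This is possible by compactness. The
simplexes of $L^{[m]}$ and the chosen subcones, attached in the order of increasing
$i$, form an $E$-complex $N$. The set $N\cap\wt\Delta$ consists of the cells which
belong to the faces of $\Delta$, and it is a subcomplex.

To prove (iii) it is enough to show that $\edim X\leq\wt\Delta$ for every $\Delta$,
since then $\psi$ can be constructed simplex by simplex. By the countable sum
theorem we may assume here that $X$ is finite dimensional. The complex $\wt\Delta$
is simply connected. So, by Theorems \ref{extension} and \ref{bockstein}(i), we
must check that $E(G)\leq n$ whenever $n>0$ and $G\in\sigma(H_n(\wt\Delta))$.

The complex $\wt\Delta$ has the rational homology of $\Delta^{[m]}$. By $(*)$, and
since no cones belonging to $p$ are attached for $i>E(p)$, it has the
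$\z_p$-homology of $\Delta^{[E(p)]}$. These reduced homology groups are
concentrated in the degrees $m$ and $E(p)$ respectively. Hence $G=\q$ implies
$n=m$, and $G=\z_p$ or $G=\z_{(p)}$ implies $n=E(p)$. Let $G=\z_{p^\infty}$. Then
$H_n(\wt\Delta)$ has $p$-torsion, so $H_{n+1}(\wt\Delta;\z_p)\neq0$ and $n=E(p)-1$.
Moreover $E(p)>m$, since otherwise no cones belonging to $p$ are attached at all,
and $\wt\Delta$ has the torsion free $\z_{(p)}$-homology of $\Delta^{[m]}$.
Therefore $n=\max\{m,E(p)-1\}=E(\z_{p^\infty})$. $\black$
\\

A $D$-base turns out to be dominated by arbitrarily fine complexes of the smaller
type $D-1$. This leaves room for multiplying by an interval.

\begin{proposition}
\label{domination}
Let $D(0)\geq3$, let $P$ be a nonempty $D$-base with a metric, and let
$\epsilon>0$. Then there are a $(D-1)$-complex $N$ and maps $u:P\lo N$ and
$g:N\lo P$ such that $gu\simeq\id_P$ and $\mesh g<\epsilon$.
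\end{proposition}
{\bf Proof.} Put $E=D-1$. Take a homotopy equivalence $h:L\lo P$ from a finite
simplicial complex with $\dim L=\dim P$ \cite[Theorem 2C.5]{hatcher}. Subdivide $L$
so that the images of its simplexes have diameter $<\epsilon$. If
$\dim L\leq E(0)$ then $L$ is an $E$-complex, and we take $N=L$ and $g=h$.

Otherwise $P$ is of kind (b) with $l\geq2$. So $L$ is simply connected and
$\z[1/p]$-acyclic, and $\dim L\leq E(p)$. Let $\omega:\wt L\lo L$ be given by
Proposition \ref{resolution}, let $\lambda:\wt L\lo\wt L[1/p]$ be the localization,
and consider
$$(\omega,\lambda):\wt L\lo L\times\wt L[1/p].$$
This map is a $\z_p$-homology isomorphism, because $\omega$ is one and the second
factor is $\z_p$-acyclic. It is a $\z[1/p]$-homology isomorphism, because $\lambda$
is one and the first factor is $\z[1/p]$-acyclic. Hence it is an integral homology
isomorphism of simply connected CW-complexes, and so a homotopy equivalence.

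Restricting a homotopy inverse to $L\times\{{\rm point}\}$ we get a map
$v:L\lo\wt L$ with $\omega v\simeq\id_L$. By Proposition \ref{resolution}(i), the
set $v(L)$ lies in an $E$-complex $N$ whose carriers are sent by $\omega$ into
simplexes. Put $g=h\omega|_N$, and let $u$ be a homotopy inverse of $h$ followed by
$v$. $\black$

\begin{proposition}
\label{cone}
Let $D(0)\geq3$, let $P$ be a $D$-base, fix a metric on $CP$, and let
$\epsilon>0$. Then there are a relative $D$-complex $(C,P)$ with $C$ contractible
and a map $c:C\lo CP$ such that $c|_P=\id_P$ and $\mesh(c,P)<\epsilon$.
\end{proposition}
{\bf Proof.} For $P=\emptyset$ take $C=CP$. Otherwise take $N$, $u$ and $g$ from
Proposition \ref{domination}. Regard $u$ as a map to $N\times\{1\}\subset\Cyl(g)$
and put
$$C=\Cyl(g)\cup_u CP.$$
Since $gu\simeq\id_P$, the map $u:P\lo\Cyl(g)$ is a homotopy equivalence. So its
mapping cone $C$ is contractible. By Proposition \ref{cylinder}, any partition of
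$[0,1]$ makes $(C,P)$ a relative $D$-complex. Here $P$ is the target end of the
cylinder, and the attached cone is the last cell.

Let $c$ be the identity on $P$, let it send $(x,t)\in N\times[0,1]$ to the point
$(g(x),t)$ of $CP$, and let it send the last cell to the vertex of $CP$. The
carrier of the last cell lies in the union of this cell and $N\times\{1\}$, so it
is mapped to a point. The images of all the other carriers have diameter
$<\epsilon$ if $\mesh g$ is small enough and the partition is fine enough.
$\black$
\\\\
{\bf Proof of Theorem \ref{subdivision}.} We use the following standard fact
\cite[Section 5.2]{tomdieck}. Let $F:(U,U_0)\lo(V,V_0)$ be a map of pairs with the
homotopy extension property, and suppose that $F:U\lo V$ and its restriction
$F_0:U_0\lo V_0$ are homotopy equivalences. Then any map $s_0:V_0\lo U_0$ and any
homotopy $\id\simeq s_0F_0$ extend to a map $s:V\lo U$ and a homotopy
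$\id\simeq sF$.

We argue by induction on the number of cells, starting with $K=\emptyset$. Let
$K=A\cup_\phi CP$, and let $A',\pi,s,H$ be already constructed for $A$, with
$\mesh\pi<\epsilon/3$. Let $B_0$ be the smallest subcomplex of $A$ which contains
$\phi(P)$. The carrier of the last cell is then $B_0\cup_\phi CP$.

By (ii), the map $s:B_0\lo B_0'$ is a homotopy inverse of $\pi:B_0'\lo B_0$. Hence
$\pi s\phi$ is homotopic to $\phi$ within $B_0$. Use this homotopy on a collar of
$P$ in $CP$, and the characteristic map of the last cell on the rest of $CP$. We
get a map
$$\chi:CP\lo B_0\cup_\phi CP\qquad\text{with}\qquad\chi|_P=\pi s\phi.$$
Take $c:C\lo CP$ from Proposition \ref{cone} such that
$\mesh(\chi c,P)<\epsilon/3$. Put $K'=A'\cup_{s\phi}C$ and extend $\pi$ over $C$ by
$\chi c$. Then $(K',A')$ is a relative $D$-complex whose carriers are the images of
the carriers of $(C,P)$. So $K'$ is a $D$-complex, and (i) follows from
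(\ref{mesh}).

A subcomplex of $K$ which is not contained in $A$ has the form $B=B_1\cup_\phi CP$,
where $B_0\subset B_1\subset A$. Put $B'=B_1'\cup_{s\phi}C$. Then (iii) holds, and
$\pi|_{B'}$ is the composition
$$B_1'\cup_{s\phi}C\lo B_1\cup_{\pi s\phi}CP\lo B_1\cup_\phi CP.$$
The first map is given by $\pi$ and $c$. It is a homotopy equivalence by the gluing
lemma, since $C$ and $CP$ are contractible. The second map is given by $\chi$. It
is the usual homotopy equivalence between the mapping cones of homotopic maps.

Finally apply the fact quoted above to
$\pi:(B_0'\cup_{s\phi}C,\,B_0')\lo(B_0\cup_\phi CP,\,B_0)$. It extends $s$ over the
last cell of $K$, and $H$ over $C$, both with values in $B_0'\cup_{s\phi}C$. Hence
(ii) holds for all the subcomplexes of $K$. $\black$

\section{Main results}
\label{main-results}
The required AR will be an inverse limit of $D$-complexes. Each complex will be a
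homotopy equivalent approximation of the preceding one, with an error comparable to
the mesh of the preceding one, while its own mesh can be as small as we wish. This
way of producing an ANR is modelled on the construction of homology manifolds by
Bryant, Ferry, Mio and Weinberger \cite{bfmw}. We recognize the limit by the
following criterion.

\begin{theorem}
\label{hanner}
{\rm ({\bf Hanner} \cite{hanner})}
Let $Y$ be a compactum. Suppose that for every $\epsilon>0$ the identity of $Y$ is
$\epsilon$-homotopic to a map which factors through an ANR. Then $Y$ is an ANR.
\end{theorem}

In the next two statements $D$ is an ANR-type with $D(0)\geq3$, and $X$ is a
nonempty compactum which is a countable union of finite dimensional compacta and
satisfies $d_X\leq D-1$. Two maps are called $\delta$-close if their values at each
point are at distance $\leq\delta$.

\begin{proposition}
\label{step}
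Let $K$ be a $D$-complex with a metric $\rho$ and $\mesh K<\delta$. Let
$f:X\lo K$ be a map and let $\eta>0$. Then there is $\kappa>0$ with the following
property. For every $\delta'>0$ there are a $D$-complex $K'$ with a metric $\rho'$
and $\mesh K'<\delta'$, a homotopy equivalence $\pi:K'\lo K$, maps $s:K\lo K'$ and
$f':X\lo K'$, and a homotopy $H_t$ from $\id_{K'}$ to $s\pi$, such that:

(i) $\rho(\pi a,\pi b)\leq\rho'(a,b)\leq\rho(\pi a,\pi b)+2\delta$ for all
$a,b\in K'$;

(ii) the maps $\pi s$, $\pi f'$ and $\pi H_t$ are $3\delta$-close to $\id_K$, $f$
and $\pi$ respectively;

(iii) $\rho'(f'(x),f'(y))\geq\kappa$ whenever $x,y\in X$ are at distance
$\geq\eta$.
\end{proposition}
{\bf Proof.} Since $K$ is an ANR, there are a finite simplicial complex $L$, a map
$\phi:X\lo L$ with fibers of diameter $<\eta$, and a map $h:L\lo K$ such that
$h\phi$ is $\delta$-close to $f$. Subdivide $L$ so finely that the $h$-images of
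the simplexes have diameter $<\delta$, and that any two simplexes containing
$\phi(x)$ and $\phi(y)$ are disjoint whenever $x$ and $y$ are at distance
$\geq\eta$.

Apply Proposition \ref{resolution} with $E=D-1$. We get a $(D-1)$-complex
$N\subset\wt L$ and a map $\psi:X\lo N$ which sends $\phi^{-1}(\Delta)$ into the
subcomplex $N_\Delta=N\cap\wt\Delta$. Let $K^+$ be the mapping cylinder of
$h\omega|_N$, and identify $N$ with $N\times\{1\}$. Let $r:K^+\lo K$ be the
retraction, and let $r_t$ be the standard deformation from $\id_{K^+}$ to $r$, so
that $rr_t=r$. By Proposition \ref{cylinder}, $K^+$ is a $D$-complex in which $K$
and all the $N_\Delta$ are subcomplexes. By (\ref{mesh}), $\mesh r<3\delta$.

Let $\rho^+$ be the sum of the pseudometric $\rho(ra,rb)$ and a metric on $K^+$ of
diameter $\leq\delta$. Let $\kappa>0$ be a lower bound for the $\rho^+$-distances
between disjoint subcomplexes of $K^+$.

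Given $\delta'$, apply Theorem \ref{subdivision} to $(K^+,\rho^+)$ with
$\epsilon=\delta'/2$. Denote the result by $K',\pi^+,s^+,H^+$. Let $\rho'$ be the
sum of the pseudometric $\rho^+(\pi^+a,\pi^+b)$ and a metric on $K'$ of diameter
$\leq\min\{\delta,\delta'/2\}$. Put
$$\pi=r\pi^+,\qquad s=s^+|_K,\qquad f'=s^+\psi,$$
and let $H$ be the homotopy $H^+$ followed by the homotopy $s^+r_t\pi^+$. Then
$\pi$ is a homotopy equivalence, $\mesh K'<\delta'$, and (i) holds.

The map $\pi^+s^+$ sends every subcomplex of $K^+$ into itself. Hence $r\pi^+s^+$
is $3\delta$-close to $r$. This proves (ii) for $\pi s$ and, as $rr_t=r$, for the
second half of $H$. It holds for the first half because $\pi^+$ sends every track
of $H^+$ into a carrier of $K^+$.

Now let $\phi(x)\in\Delta$. Then $\pi^+f'(x)\in N_\Delta$, so $\pi f'(x)$ and
$h\phi(x)$ both lie in $h(\Delta)$. Thus $\pi f'$ is $2\delta$-close to $f$.
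Disjoint simplexes $\Delta$ give disjoint subcomplexes $N_\Delta$, and (iii)
follows. $\black$

\begin{theorem}
\label{limit}
The compactum $X$ embeds in an AR $Y$ with $d_Y\leq D$ and $\dim Y\leq\dim D$.
\end{theorem}
{\bf Proof.} Let $K_1$ be a point, $f_1:X\lo K_1$ the constant map and
$\delta_1=1$. Suppose that we have a $D$-complex $(K_i,\rho_i)$ with
$\mesh K_i<\delta_i$ and a map $f_i:X\lo K_i$. Apply Proposition \ref{step} with
$\eta=1/i$ to get a number $\kappa_i$, and put
$\delta_{i+1}=\min\{\delta_i/2,\kappa_i/13\}$. With $\delta'=\delta_{i+1}$ the
proposition gives $(K_{i+1},\rho_{i+1})$, maps
$$\pi_i:K_{i+1}\lo K_i,\qquad s_i:K_i\lo K_{i+1},\qquad f_{i+1}:X\lo K_{i+1},$$
and a homotopy $H^i_t$ from the identity to $s_i\pi_i$. All the $K_i$ are
contractible ANR's.

Let $Y$ be the inverse limit of $(K_i,\pi_i)$, with the projections
$\pr_i:Y\lo K_i$. Then $Y$ is a compactum and $\dim Y\leq\dim D$. By Proposition
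\ref{step}(i), the pseudometrics $\rho_i(\pr_iy,\pr_iy')$ increase and converge
uniformly. Their limit $\rho$ is a metric which induces the topology of $Y$, and
\begin{equation}
\label{metric}
\rho(y,y')\leq\rho_i(\pr_iy,\pr_iy')+4\delta_i.
\end{equation}

Let $u_j:Z\lo K_j$, $j\geq i$, be maps such that $\pi_ju_{j+1}$ is
$3\delta_j$-close to $u_j$. The bonding maps do not increase distances, so for each
$j$ the maps $\pi_j\cdots\pi_{n-1}u_n$ converge uniformly as $n\to\infty$. Their
limits define a map $u:Z\lo Y$ such that $\pr_ju$ is $6\delta_j$-close to $u_j$ for
all $j\geq i$. We use this twice. The maps $f_j$ give a map $f:X\lo Y$. The maps
$s_{j-1}\cdots s_i:K_i\lo K_j$ give a map $\tau_i:K_i\lo Y$. Note that
$\tau_i=\tau_{i+1}s_i$ and that $\pr_i\tau_i$ is $6\delta_i$-close to the identity.

\medskip
{\em The map $f$ is an embedding.} If $x,y\in X$ are at distance $\geq1/i$ then
$\pr_{i+1}f(x)$ and $\pr_{i+1}f(y)$ are at distance
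$\geq\kappa_i-12\delta_{i+1}>0$.

\medskip
{\em The space $Y$ is an AR.} The homotopy
$\Phi^j_t=\tau_{j+1}H^j_{1-t}\pr_{j+1}$ connects $\tau_j\pr_j$ with
$\tau_{j+1}\pr_{j+1}$. The map $\pr_j\Phi^j_t$ is $6\delta_{j+1}$-close to
$\pi_jH^j_{1-t}\pr_{j+1}$, which in turn is $3\delta_j$-close to $\pr_j$. So by
(\ref{metric}) every $\Phi^j_t$ is $10\delta_j$-close to $\id_Y$. Perform the
homotopies $\Phi^i,\Phi^{i+1},\dots$ one after another on $[0,1)$, and take the
identity at time $1$. The result is a homotopy from $\tau_i\pr_i$ to $\id_Y$, all
of whose stages are $10\delta_i$-close to $\id_Y$. By Theorem \ref{hanner}, $Y$ is
an ANR. It is dominated by the contractible space $K_i$, so it is contractible.
Hence $Y$ is an AR.

\medskip
{\em The inequality $d_Y\leq D$.} Let $G\in\sigma$ with $D(G)<\infty$, and put
$T=K(G,D(G))$. Let $F\subset Y$ be closed and let $\alpha:F\lo T$ be a map. Extend
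$\alpha$ over a neighborhood $U$ of $F$. Take $i$ so large that $U$ contains all the
points at distance $\leq11\delta_i$ from $F$.

Let $B$ be the union of the carriers of $K_i$ which meet $\pr_i(F)$. Every $b\in B$
is within $\delta_i$ of $\pr_i(y)$ for some $y\in F$, and then
$\rho(\tau_i(b),y)\leq11\delta_i$ by (\ref{metric}). Thus $\alpha\tau_i$ is defined
on the subcomplex $B$. By Proposition \ref{extend} it extends to a map
$\beta:K_i\lo T$. The restriction of $\beta\pr_i$ to $F$ is $\alpha\tau_i\pr_i|_F$.
It is homotopic to $\alpha|_F$, since the homotopy constructed above moves $F$
within $U$. By the homotopy extension theorem $\alpha|_F$ extends over $Y$. Hence
$\dim_G Y\leq D(G)$. $\black$
\\\\
{\bf Proof of Theorems \ref{main} and \ref{embedding}.} Let $D$ be the ANR-type
with $D(0)=d_0$ and $D(p)=d_p$. For Theorem \ref{main} let $X$ be a point. By
Theorem \ref{bockstein}(ii), the assumptions on $X$ mean that $d_X\leq D-1$.

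For $n\geq3$ let $D_n$ be the ANR-type given by the numbers $\min\{d_0,n\}$ and
$\min\{d_p,n\}$, so that $\sup_nD_n=D$. By Theorem \ref{realization} there is a
finite dimensional compactum $Z_n$ of dimension type $D_n-1$. Let $X^+$ be the
one-point compactification of the disjoint union of $X$ and all the spaces
$Z_n\times\mathfrak C$. It is a countable union of finite dimensional compacta, and
$d_{X^+}\leq D-1$ by the countable sum theorem.

By Theorem \ref{limit}, $X^+$ lies in an AR $Y$ with $d_Y\leq D$ and
$\dim Y\leq\dim D$. By Theorem \ref{sieklucki}, $d_Y\geq D_n$ for every $n$. Hence
$d_Y=D$ and $\dim Y=\dim D=\sup_pd_p$. $\black$
\\\\
{\bf Proof of Corollary \ref{products}.} Let $X$ realize $d_2=n$, and let $Y$
realize $d_2=k-n$ and $d_3=m$, all the other numbers being $3$. Then $\dim X=n$ and
$\dim Y=m$. The product $X\times Y$ is a finite dimensional AR, so Theorems
\ref{restrictions} and \ref{bockstein} give
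$$\dim X\times Y=\max_p\,(\dim_{\z_p}X+\dim_{\z_p}Y)=\max\{k,m+3,6\}=k.$$
For the last assertion take $m=n$ and $k=n+3$. By \cite{dr-intersection}, two
compacta of dimension $\leq N-3$ whose product has dimension $<N$ do not admit a
stable intersection in $\re^N$. This applies with $N=n+4$. $\black$
\\\\
{\bf Proof of Corollary \ref{infinite}.} Take $d_0=3$ and $d_p=p+1$. The
cohomological dimension of a compactum over a field equals its cohomological
dimension over the prime subfield. $\black$

\section{Remarks}
\label{remarks}
The following well-known facts were used in the introduction.

\begin{proposition}
An ANR $Y$ with $\dim_\q Y\leq1$ has $\dim Y\leq1$. If $X$ and $Y$ are finite
dimensional ANR's and $\dim Y\geq2$, then $\dim X\times Y\geq\dim X+2$.
\end{proposition}
{\bf Proof.} If $\dim_\q Y\leq1$ then $H^1(Y;\q)\lo H^1(J;\q)$ is onto for every
simple closed curve $J\subset Y$. So no such curve is contractible in $Y$, and
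hence there are no small ones. Therefore $Y$ is locally a dendrite and
$\dim Y\leq1$. For the second assertion choose $p$ with $\dim_{\z_p}X=\dim X$. Then
$\dim X\times Y\geq\dim X+\dim_{\z_p}Y\geq\dim X+\dim_\q Y\geq \dim X+2$. $\black$
\\

Our construction also shows that, apart from the lower bound $3$, a simply
connected homotopy type restricts the dimension type of an ANR only through its
cohomology.

\begin{proposition}
Let $K$ be a simply connected finite CW-complex. Then there is a finite dimensional
ANR $Y$ which is homotopy equivalent to $K$ and satisfies
$$\dim_F Y=\max\big(\{3\}\cup\{n:H^n(K;F)\neq0\}\big)$$
for $F=\q$ and for all $F=\z_p$.
\end{proposition}
{\bf Proof.} The numbers on the right define an ANR-type $D$ with
$\dim D<\infty$. The homology decomposition of $K$ \cite[Section 4.H]{hatcher} gives
a $D$-complex $K_1\simeq K$. It has an $n$-cell for each summand $\z$ of $H_n(K)$,
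and a cone over $S^{n-1}\cup_{p^k}e^n$ for each summand $\z/p^k\z$. Run the proof of
Theorem \ref{limit} for the compactum $X^+$ used above, starting with this $K_1$, a
constant map $f_1$ and any $\delta_1>\mesh K_1$. We get an ANR $Y$ with $d_Y=D$ and
$\tau_1\pr_1\simeq\id_Y$. The map $\pr_1\tau_1$ is a uniform limit of self-maps of
the ANR $K_1$ which are homotopic to the identity. So it is homotopic to the
identity, and $Y\simeq K$. $\black$
\\

The assumption $d_0\geq3$ enters in Propositions \ref{resolution} and
\ref{domination}, where we need the $(d_0-1)$-skeleton of a simplex to be simply
connected. For $d_0=2$ this skeleton is a graph, and the localization argument is
not available. What is left of the realization problem is the case of rational
dimension $2$, and the first question about it is the following.

\begin{problem}
Is every ANR of rational dimension $2$ two-dimensional?
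\end{problem}

\begin{thebibliography}{99}

\bibitem{bdjks}
M. Boege, J. Dydak, R. Jim\'enez, A. Koyama and E. V. Shchepin,
{\em Borsuk--Sieklucki theorem in cohomological dimension theory},
Fund. Math. 171 (2002), 213--222.

\bibitem{bothe}
H. G. Bothe, {\em Eine Einbettung $m$-dimensionaler Mengen in einen
$(m+1)$-dimensionalen absoluten Retrakt}, Fund. Math. 52 (1963), 209--224.

\bibitem{bfmw}
J. Bryant, S. Ferry, W. Mio and S. Weinberger,
{\em Topology of homology manifolds}, Ann. of Math. 143 (1996), 435--467.

\bibitem{tomdieck}
T. tom Dieck, {\em Algebraic Topology}, European Mathematical Society, 2008.

\bibitem{dr-anr}
A. N. Dranishnikov, {\em On the dimension of the product of ANR-compacta},
Dokl. Akad. Nauk SSSR 300 (1988), no. 5, 1045--1049.

\bibitem{dr-homological}
A. N. Dranishnikov, {\em Homological dimension theory},
Russian Math. Surveys 43 (1988), no. 4, 11--63.

\bibitem{dr-extension}
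A. N. Dranishnikov, {\em An extension of mappings into CW-complexes},
Mat. Sb. 182 (1991), 1300--1310.

\bibitem{dr-intersection}
A. N. Dranishnikov, {\em On the dimension of the product of two compacta and the
dimension of their intersection in general position in Euclidean space},
Trans. Amer. Math. Soc. 352 (2000), 5599--5618.

\bibitem{dr-survey}
A. N. Dranishnikov, {\em Cohomological dimension theory of compact metric spaces},
arXiv:math/0501523.

\bibitem{dr-markov}
A. N. Dranishnikov, {\em Cohomological dimension of Markov compacta},
arXiv:math/0611028.

\bibitem{dydak-koyama}
J. Dydak and A. Koyama, {\em Cohomological dimension of locally connected
compacta}, Topology Appl. 113 (2001), 39--50.

\bibitem{hanner}
O. Hanner, {\em Some theorems on absolute neighborhood retracts},
Ark. Mat. 1 (1951), 389--408.

\bibitem{hatcher}
A. Hatcher, {\em Algebraic Topology}, Cambridge University Press, 2002.

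\bibitem{levin-2013}
M. Levin, {\em On compacta not admitting a stable intersection in $\re^n$},
arXiv:1310.2091.

\bibitem{levin-2018}
M. Levin, {\em The unstable intersection conjecture},
Geom. Topol. 22 (2018), 2511--2532.

\bibitem{valov}
V. Valov, {\em Homogeneous locally compact spaces}, arXiv:2401.00341.

\end{thebibliography}
\end{document}
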